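\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\title[Exponential sums in four variables]{A simple proof of the Cluckers--Nguyen bound for exponential sums in up to four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Nguyen conjectured a bound for complete exponential sums in terms of degrees and dimensions, and proved it for polynomials in at most four variables. Their proof rests on the Minimal Model Program and on the Hodge theory of minimal exponents. We replace both by two short dimension counts for arcs. The proof also turns the factor $N^\varepsilon$ into a power of the divisor function. As a complement, we shorten the proof of their theorem on non-degenerate polynomials.
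\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial $f\in\ZZ[x_1,\dots,x_n]$ of degree $d\ge2$ with leading form $f_d$, and denote by $s$ the dimension of the critical locus $\Crit(f_d)\subset\CC^n$. Cluckers and Nguyen \cite{CN} predict how much cancellation the sums of $f$ modulo $N$ must have, given only $n$, $s$ and $d$, and they confirm their prediction for $n\le4$. We give a new proof of this theorem from classical tools.

\subsection{}
Throughout, we put $r=n-s$. For $N\ge1$ and a primitive $N$-th root of unity $\xi$, let
$$
E_f(N,\xi)=\Big|N^{-n}\sum_{x\in(\ZZ/N\ZZ)^n}\xi^{f(x)}\Big|.
$$

\begin{conj}[\cite{CN}]\label{con}
For each $\varepsilon>0$ one has $E_f(N,\xi)\ll_{f,\varepsilon}N^{-r/d+\varepsilon}$.
\end{conj}

The following statement contains \cite[Theorem 5.1]{CN}. (Our references to \cite{CN} are to the arXiv version.)

\begin{thm}\label{main}
Suppose that $n\le4$, or that $r\le d$. Then there is a constant $c=c(f)$ such that
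\begin{equation}\label{goal}
E_f(p^m,\xi)\le c\,m^{n-1}p^{-mr/d}
\end{equation}
for all primes $p$, all $m\ge1$ and all primitive $p^m$-th roots of unity $\xi$. In particular, Conjecture \ref{con} holds for $f$.
\end{thm}

\begin{rem}\label{crt}
By the Chinese Remainder Theorem, $E_f(N,\xi)$ is a product of factors $E_f(p^m,\xi_p)$, one for each $p^m\,\|\,N$. So (\ref{goal}) gives $E_f(N,\xi)\le\tau(N)^BN^{-r/d}$ for some $B=B(f)$, where $\tau(N)\ll_\varepsilon N^\varepsilon$ is the number of divisors of $N$. It therefore suffices to prove (\ref{goal}).
\end{rem}

\subsection{}
The proof in \cite{CN} has two deep inputs. One is the bound of Cluckers, Musta\c{t}\u{a} and Nguyen \cite{CMN} in terms of log canonical thresholds, which depends on the Minimal Model Program \cite{BCHM}. The other is the work of Musta\c{t}\u{a} and Popa \cite{MP} on minimal exponents, which depends on Hodge modules. They are used first for the range $r\le d$. They are used again for cubics in four variables, together with Weierstrass preparation and a truncation of power series justified by analytic cell decomposition.

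We know of no proof of the theorem that avoids \cite{CMN}. Among later results, \cite{Ng} gives the smaller exponent $r/(2d-2)$ for all $f$, and \cite{NY} treats weighted homogeneous isolated singularities.

\subsection{}
The results that we quote for Theorem \ref{main} are Deligne's bound modulo $p$, Hironaka's resolution of singularities, and the formula for the codimension of the set of arcs attached to a divisor.

Here is the idea. On a log resolution with numerical data $(N_i,\nu_i)$, the standard computation of Igusa \cite{Ig} and Denef \cite{Den} gives the exponent $\sigma\le1$, uniformly in $p$, provided that
$$
\nu_i-\sigma N_i\ge\max(0,\sigma-\tfrac12)
$$
for the divisors above the critical locus. For $\sigma\le\frac12$ this is essentially the theorem of Chambille and Nguyen \cite{ChN}. In \cite{CMN}, where $\sigma$ is the log canonical threshold, the Minimal Model Program yields this inequality for the divisors satisfying a power condition, and the other divisors require character sum estimates. Our observation is that for $\sigma=r/d\le1$ it holds for \emph{all} divisors above the critical locus, unless $f$ is a cone of a kind that is trivial to handle.

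To see this we take the recursion for jet schemes of Ein and Musta\c{t}\u{a} \cite{EM} (see also \cite{dFEM}) and retain one more equation, that of the tangent cone. For cubics in four variables we split off squares, as is done in \cite{CN}, and verify the same inequality for the remaining function from its terms of degree at most four.

\subsection{}
Section \ref{first} treats the classical cases, and Section \ref{link} passes from arcs to exponential sums. The two dimension counts are in Sections \ref{small} and \ref{four}, and they complete the proof of Theorem \ref{main}. Section \ref{nondeg} is a complement on non-degenerate polynomials.

\section{Some first cases}\label{first}

Let $\psi$ be the standard additive character of $\QQ_p$. The letter $\lambda$ always denotes an element of $\QQ_p$ with $|\lambda|=p^m$. For a suitable such $\lambda$,
$$
E_f(p^m,\xi)=\Big|\int_{\ZZ_p^n}\psi(\lambda f(x))\,|dx|\Big|.
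$$
These sums are invariant under $\mathrm{SL}_n(\ZZ)$, which is Zariski dense in $\mathrm{SL}_n$. We may thus take the linear coordinates to be general. \emph{Large} $p$ means outside a finite set depending on the data.

\subsection{}\label{ns}
Let $g$ be a power series over $\ZZ_p$ with $|\nabla g|\ge p^{-e}$ on $(p\ZZ_p)^k$. If $m\ge2e+2$, then the integral of $\psi(\lambda g)$ over $(p\ZZ_p)^k$ is zero, since on each coset of $p^{m-e-1}\ZZ_p^k$ the integrand is a constant times a nontrivial character. Hence a residue class which is not critical modulo $p$ contributes nothing when $m\ge2$. By rescaling, a compact open set without critical points contributes nothing when $m$ is large.

\subsection{}\label{prime}
Deligne's bound \cite[Th\'eor\`eme 8.4]{Del} says that $E_g(p,\xi)\le(d-1)^rp^{-r/2}$ if $g\in\FF_p[x_1,\dots,x_r]$ has degree $d$ prime to $p$ and its leading form defines a smooth projective hypersurface. In general coordinates the form $f_d(x_1,\dots,x_r,0,\dots,0)$ is smooth, by Bertini's theorem. Fixing the last $s$ variables, we get for large $p$
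$$
E_f(p,\xi)\le(d-1)^rp^{-r/2}\le p^{-r/d}.
$$
This well-known argument settles the case $m=1$ of (\ref{goal}).

\subsection{}
Call $f$ a \emph{smooth cone} if, in some affine coordinates on $\CC^n$, it is a constant plus a form of degree $d$ in $r$ variables. Such a form has $0$ as its only critical point, by the definition of $r$. The next lemma goes back to Igusa \cite{Ig}.

\begin{lem}\label{cone}
If $f$ is a smooth cone, or if $d=2$, then $E_f(p^m,\xi)\le c_p\,p^{-mr/d}$ for all $m\ge1$, with $c_p=1$ for large $p$.
\end{lem}

\begin{proof}
A quadratic polynomial with a critical point is a smooth cone, and a polynomial without critical points is covered by \ref{ns} and \ref{prime}. So let $f$ be a smooth cone. Then $\Crit(f)$ is an affine subspace defined over $\QQ$. After a unimodular change of variables we have $f=v+G(x-a)$, where $x=(x_1,\dots,x_r)$, $a\in\QQ^r$, $v\in\QQ$, and $G$ is a smooth form over $\ZZ$. For the finitely many $p$ with $a\notin\ZZ_p^r$, the sum vanishes for large $m$.

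For the other primes we must bound $I(\lambda)=\int_{\ZZ_p^r}\psi(\lambda G)|dx|$. By \ref{ns}, only $(p\ZZ_p)^r$ contributes when $m\ge m_p$, where $m_p=2$ for large $p$. Thus $I(\lambda)=p^{-r}I(p^d\lambda)$ for $m\ge m_p$. This reduces the claim to integers $m<m_p$, where it is trivial or given by \ref{prime}.
\end{proof}

\section{Link with arcs}\label{link}

Let $g$ be a regular function on a smooth complex variety $Y$. An arc is a point $y\in Y(\CC[[t]])$. A constructible condition on $y$ modulo a power of $t$ has a codimension, computed in the finite dimensional space of truncated arcs. The empty set has codimension $\infty$. For $\ell\ge1$ put
\begin{align*}
\alpha_\ell(g)&=\codim\{y\mid g(y)\equiv0\bmod t^\ell\},\\
\beta_\ell(g)&=\codim\{y\mid g(y)\equiv0\bmod t^\ell,\ y(0)\in\Crit(g)\},
\end{align*}
and put $\alpha_\ell(g)=0$ for $\ell\le0$. Away from $\Crit(g)$ the congruence consists of $\ell$ independent equations, so that
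\begin{equation}\label{ab}
\alpha_\ell(g)\ge\min(\ell,\beta_\ell(g)).
\end{equation}
For $0<\sigma\le1$ write $\delta_\sigma=\max(0,\sigma-\frac12)$. Call $g$ \emph{$\sigma$-good} if
$$
\beta_\ell(g-v)\ge\sigma\ell+\delta_\sigma\quad\text{for all $v\in\CC$ and all $\ell\ge1$.}
$$

\begin{prop}\label{crit}
Let $Y$ be a smooth variety of pure dimension $k\ge1$, with a nowhere vanishing $k$-form $\omega$ and a $\sigma$-good function $g$, all defined over some ring $\ZZ[1/M]$. For each prime $p$ and each compact open $U\subset Y(\QQ_p)$ there is $c$ such that
$$
\Big|\int_U\psi(\lambda g)\,|\omega|\Big|\le c\,m^{k-1}p^{-\sigma m}\quad\text{for all }m\ge2.
$$
If $p$ is large and $U$ is a union of residue classes of $Y(\ZZ_p)$, then $c$ can be taken independent of $p$ and $U$.
\end{prop}

\begin{proof}
Let $R\in\QQ[T]$ be squarefree, with the critical values of $g$ as its roots. The divisor of $R(g)$ is smooth outside $\Crit(g)$. By \cite{Hir} there is a proper morphism $h:Y'\to Y$ over $\QQ$, with $Y'$ smooth, which is an isomorphism outside $\Crit(g)$ and satisfies
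$$
\operatorname{div}(R(g)\circ h)=\sum_iN_iD_i,\quad
\operatorname{div}(h^*\omega)=\sum_i(\nu_i-1)D_i,\quad
h^{-1}(\Crit(g))=\bigcup_{i\in J}D_i,
$$
where the $D_i$ have simple normal crossings. For $i\notin J$ we have $N_i=\nu_i=1$.

Let $i\in J$, and consider the arcs meeting a geometric component of $D_i$ transversally, away from the other divisors. Their images in $Y$ form a set of codimension $\nu_i$ \cite[Theorem A]{ELM}. These images start in $\Crit(g)$, and $g-v$ has order $N_i$ on them for some fixed $v$. Therefore $\nu_i\ge\sigma N_i+\delta_\sigma$. So, if an index set $I$ meets $J$, then for all integers $a_i\ge1$,
\begin{equation}\label{num}
\sum_{i\in I}a_i\nu_i\ge\sigma\ell+\delta_\sigma,\quad\text{where }\ell=\sum_{i\in I}a_iN_i.
\end{equation}

Suppose that $p$ is large, so that all these data have good reduction (compare \cite{Den}), and that $U$ is a union of residue classes. By \ref{ns} we need only integrate over the residue classes of those $b\in Y'(\FF_p)$ for which $I=\{i\mid b\in D_i\}$ meets $J$. There are $O(p^{k-|I|})$ points $b$ with given $I$. Each class has coordinates $y\in(p\ZZ_p)^k$ in which
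\begin{equation}\label{mono}
g\circ h=v+u\prod_{i\in I}y_i^{N_i},\qquad |h^*\omega|=\prod_{i\in I}|y_i|^{\nu_i-1}|dy|.
\end{equation}
Here $v\in\ZZ_p$ is the root of $R$ provided by Hensel's lemma. The unit $u$ can be made constant by absorbing an $N_i$-th root into one $y_i$, since $p\nmid N_i$.

Cut the class into shells by fixing $a_i=\ord y_i$ for $i\in I$. By (\ref{num}), a shell has measure at most $p^{|I|-k}p^{-\sigma\ell-\delta_\sigma}$. At most $\ell^{k-1}$ shells have a given $\ell$. The mean of $\psi(\mu z^{N_i})$ over $z\in\ZZ_p^\times$ is zero if $|\mu|\ge p^2$, and is $O(p^{-1/2})$ if $|\mu|=p$, by the bound for Gauss sums. Integrating first over one $y_i$, we see that shells with $\ell\le m-2$ contribute zero, and that shells with $\ell=m-1$ gain a factor $O(p^{-1/2})$. Since $\delta_\sigma+\frac12\ge\sigma$, the total is
$$
\ll m^{k-1}p^{-\sigma(m-1)-\delta_\sigma-1/2}+\sum_{\ell\ge m}\ell^{k-1}p^{-\sigma\ell}\ll m^{k-1}p^{-\sigma m}.
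$$

Now fix any $p$ and $U$. Split $h^{-1}(U)$ into finitely many compact open pieces, each of which either misses $h^{-1}(\Crit(g))$, or lies in a chart where (\ref{mono}) holds with $u\in\QQ_p^\times$ and a constant factor in the measure. Pieces of the first kind fall under \ref{ns}. A piece of the second kind is stable under multiplication of one $y_i$ by some group $1+p^e\ZZ_p$. The mean of $\psi(\mu z^{N_i})$ over this group vanishes for large $|\mu|$. So only shells with $\ell\ge m-O(1)$ contribute, and their total measure is $O(m^{k-1}p^{-\sigma m})$.
\end{proof}

\section{The case $r\le d$}\label{small}

\begin{prop}\label{good}
If $d\ge3$, $r\le d$, and $f$ is not a smooth cone, then $f$ is $(r/d)$-good.
\end{prop}

We will use the following elementary fact. If some polynomials vanish on an affine variety $W$, then the common zero set of their top degree parts has dimension at least $\dim W$. Indeed, it contains the cone over the points at infinity of $W$. Part (1) of the next lemma and its recursion are due to Ein and Musta\c{t}\u{a} \cite{EM}, who also determine when the log canonical threshold equals $r/d<1$.

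\begin{lem}\label{jets}
Let $F$ be a complex form of degree $d\ge3$ with $\codim\Crit(F)\ge r$, where $1\le r\le d$. Put $\sigma=r/d$, and let $L$ be the set of points where $F$ has multiplicity $d$. Then, for all $\ell\ge1$,
\begin{enumerate}
\item $\alpha_\ell(F)\ge\sigma\ell$;
\item $\beta_\ell(F)\ge\sigma\ell+\delta_\sigma$, provided that $\codim L>r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $P\in\Crit(F)$ let $W_P$ be the set of arcs $y$ with $F(P+ty)\equiv0\bmod t^\ell$. For $i\ge d$, the coefficient of $t^i$ in $F(P+ty)$ is a polynomial in the coefficients of $y$, whose top degree part is the coefficient of $t^{i-d}$ in $F(y)$. Hence $\codim W_P\ge\alpha_{\ell-d}(F)$. Letting $P$ vary, we get
$$
\beta_\ell(F)\ge r+\alpha_{\ell-d}(F).
$$
Together with (\ref{ab}), this gives (1) by induction.

We prove (2) by induction as well. If $\ell<d$, then $\beta_\ell(F)\ge r\ge\sigma\ell+\sigma$. So let $\ell=d+j$ with $j\ge0$. The arcs starting in $L$ contribute a set of codimension at least $r+1+\alpha_j(F)\ge\sigma\ell+1$. It remains to show that
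\begin{equation}\label{WP}
\codim W_P\ge\sigma j+\delta_\sigma\quad\text{for }P\in\Crit(F)\setminus L.
\end{equation}
The lowest nonzero homogeneous part $G$ of $F(P+x)$ has degree less than $d$. So the homogeneous equation $G(y(0))=0$ is among the equations of $W_P$. This proves (\ref{WP}) for $j=0$. For $j\ge1$, passing again to top degree parts gives
$$
\codim W_P\ge\codim\{y\mid F(y)\equiv0\bmod t^j,\ G(y(0))=0\}.
$$
In the set on the right, the arcs with $y(0)\in\Crit(F)$ have codimension at least $\beta_j(F)\ge\sigma j+\delta_\sigma$, by induction. The other arcs have codimension at least $j$. If $r\le2$ this is enough, since then $\sigma\le\frac23$ and $j-\sigma j\ge\frac13>\delta_\sigma$. If $r\ge3$, then $F$ is irreducible, because a product of two forms is critical where both vanish. As $F$ does not divide $G$, the condition $G(y(0))=0$ raises the codimension of the other arcs to at least $j+1$. This proves (\ref{WP}).
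\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Fix $v\in\CC$ and let $F(x_0,x)=x_0^d(f(x/x_0)-v)$. The cone $\Crit(F)$ meets $\{x_0=0\}$ inside $\Crit(f_d)$. So it has dimension at most $s+1$, that is, codimension at least $r$.

The set $L\subset\Crit(F)$ is a linear space, cut out by the derivatives of order $d-1$, and $F$ is invariant under translation by $L$. If $L$ had dimension $s+1$, it would not lie in $\{x_0=0\}$. Then $f-v$ would have multiplicity $d$ along an affine space of dimension $s$, and $f$ would be a smooth cone. Hence Lemma \ref{jets}(2) applies to $F$.

Finally, the map $(z,x)\mapsto(z,zx)$, with $z\in\CC[[t]]^\times$, identifies pairs in which $x$ is counted by $\beta_\ell(f-v)$ with an open subset of the arcs counted by $\beta_\ell(F)$. Thus $\beta_\ell(f-v)\ge\beta_\ell(F)$.
\end{proof}

\section{The four variable case}\label{four}

By \ref{prime}, Lemma \ref{cone}, and Propositions \ref{crit} and \ref{good}, the bound (\ref{goal}) holds if $d=2$, if $r\le d$, or if $f$ is a smooth cone. For Theorem \ref{main} we may therefore assume that $n=4$, $d=3$, $s=0$, $m\ge2$, and that $f$ is not a smooth cone.

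\subsection{}
The set $\Crit(f)$ is finite, since the top degree parts of the partial derivatives of $f$ have $0$ as their only common zero. The \emph{rank} of a critical point is the rank of the Hessian there. It is positive, as $f$ is not a smooth cone. In general coordinates, the upper left $\rho\times\rho$ minor $H_\rho$ of the Hessian is nonzero at every critical point of rank $\rho$.

For given $\rho$ write $x=(u,y)$, where $u$ consists of the first $\rho$ variables. Let $Y_\rho$ be the variety
$$
\partial f/\partial u_1=\dots=\partial f/\partial u_\rho=0,\qquad H_\rho\ne0,
$$
with the critical points of other ranks removed. It is smooth and defined over $\QQ$, and $y$ is a system of \'etale coordinates on it. We take $\omega=dy$ and $g=f|_{Y_\rho}$. Since $\partial g/\partial y_i=\partial f/\partial y_i$ on $Y_\rho$, the critical points of $g$ are exactly the critical points of $f$ of rank $\rho$.

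\begin{lem}\label{cubic}
The function $g$ is $\frac13$-good if $\rho=2$, and $\frac56$-good if $\rho=1$.
\end{lem}

\begin{proof}
We work over $\CC$ at one critical point, which we may take to be $0$, with $f(0)=0$. An invertible substitution $u\mapsto Au+By$ does not affect $g(y)$. So we may assume that
$$
f=Q(u)+g_3(y)+\sum_iu_iq_i(y)+(\text{cubic terms of degree $\ge2$ in }u),
$$
where $Q=u_1^2$ or $Q=u_1u_2$, and $g_3$ and the $q_i$ are forms of degrees $3$ and $2$. Solving $\partial f/\partial u=0$ for $u$ gives the Taylor expansion $g=g_3+g_4+\cdots$, with
$$
g_4=-q_1^2/4\ \text{ if }\rho=1,\qquad g_4=-q_1q_2\ \text{ if }\rho=2.
$$
Since $f_3$ has no critical point $(0,y)\ne0$,
\begin{equation}\label{nozero}
\nabla g_3\text{ and the }q_i\text{ have no common zero }y\ne0.
\end{equation}

Let $g_e$ be the first nonzero term of $g$, and sort the arcs $y$ through $0$ by their order $j\ge1$. Those with $ej\ge\ell$ have codimension $(4-\rho)\lceil\ell/e\rceil$. For each smaller $j$ put $b=\ell-ej>0$. Up to permuting variables we can write $y=t^jz\cdot(1,w)$, with $z\in\CC[[t]]^\times$ and $w\in\CC[[t]]^{3-\rho}$. The condition $g(y)\equiv0\bmod t^\ell$ becomes
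\begin{equation}\label{chart}
g_e(1,w)+t^jz\,g_{e+1}(1,w)+t^{2j}z^2g_{e+2}(1,w)+\cdots\equiv0\bmod t^b.
\end{equation}
The codimension of these arcs is $(4-\rho)j$ plus the codimension of (\ref{chart}) in $(z,w)$.

\smallskip
\emph{Suppose that $\rho=2$.} We need codimension at least $\ell/3$. If $g_3=0$, then the binary forms $q_1,q_2$ are nonzero and coprime by (\ref{nozero}). So in all cases $e\le4$, and the roots of $g_e$ have multiplicity at most $3$. In particular $2\lceil\ell/e\rceil\ge\ell/3$.

In (\ref{chart}), fix $z$ and the root $w(0)$ of $g_e(1,\cdot)$. By Hensel's lemma, the left side, truncated modulo $t^b$, is a unit times a monic polynomial in $w$ of degree at most $3$. Hence $w$ agrees to order at least $b/3$ with one of the roots of that polynomial. This leaves finitely many values for $w$ modulo $t^{\lceil b/3\rceil}$. The total codimension is at least $2j+b/3\ge\ell/3$.

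\smallskip
\emph{Suppose that $\rho=1$.} We need codimension at least $\frac56\ell+\frac13$. By (\ref{nozero}), the cone $\Crit(g_3)\subset\CC^3$ meets $\{q_1=0\}$ only in $0$, so it has codimension at least $2$. In particular $e=3$, and $3\lceil\ell/3\rceil\ge\frac56\ell+\frac12$.

Where $w(0)$ is a smooth point of the curve $g_3(1,w)=0$, condition (\ref{chart}) has codimension $b$. The total is then $\ell$, which suffices since $\ell\ge4$. Where $w(0)$ is a singular point, $g_4(1,w)$ is a unit by (\ref{nozero}). Put $a=\min(j,b)$. Then (\ref{chart}) forces $g_3(1,w)\equiv0\bmod t^a$, which has codimension at least $2a/3$ by Lemma \ref{jets}(1). Moreover, for given $w$ it determines $z$ modulo $t^{b-a}$, because replacing $z$ by $z'$ changes the left side by $t^j(z'-z)$ times a unit. The total codimension is thus at least
$$
3j+\frac{2a}3+(b-a)=\frac56\ell+\frac{3j+b-2a}6\ge\frac56\ell+\frac j3\ge\frac56\ell+\frac13.\qedhere
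$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For large $p$, the reduced critical scheme of $f$ is finite \'etale over $\ZZ_p$, so every critical point in $\FF_p^4$ lifts to one in $\ZZ_p^4$. By \ref{ns}, it suffices to bound the integral of $\psi(\lambda f)$ near each critical point $P\in\ZZ_p^4$: over its residue class if $p$ is large, and over an arbitrarily small neighbourhood otherwise.

Let $P$ have rank $\rho$. We apply the usual Morse lemma with parameters. Near $P$, the variety $Y_\rho$ is a graph $u=\varphi(y)$, and with $u'=u-\varphi(y)$ we have
$$
f=g(y)+u'^{\,T}A(u',y)\,u'.
$$
Here $A$ is a symmetric matrix of power series whose value $A_0$ at $P$ is invertible. Put $\tilde u=(A_0^{-1}A)^{1/2}u'$, using the binomial series. Then
$$
f=g(y)+\tilde u^TA_0\tilde u,
$$
and the change of variables $(u,y)\mapsto(\tilde u,y)$ has Jacobian $1$ at $P$.

For large $p$, all these series have coefficients in $\ZZ_p$ and $\det A_0$ is a unit. The residue class of $P$ is then identified, with its measure, with $(p\ZZ_p)^\rho\times U$, where $U$ is the residue class of $P$ in $Y_\rho(\ZZ_p)$. For each remaining prime, a small neighbourhood of $P$ is likewise identified with some $(p^i\ZZ_p)^\rho\times U$, with $U\subset Y_\rho(\QQ_p)$ compact open.

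The integral over $\tilde u$ is a quadratic Gauss sum. Its modulus is $p^{-\rho m/2}$ for large $p$, and $O(p^{-\rho m/2})$ for each other prime. So the contribution of $P$ is
$$
\ll p^{-\rho m/2}\,\Big|\int_U\psi(\lambda g)\,|dy|\Big|.
$$
For $\rho\ge3$ the trivial bound on the last integral suffices. For $\rho=2$ and $\rho=1$, Proposition \ref{crit} and Lemma \ref{cubic} give $O(m^2p^{-4m/3})$, since $1+\frac13=\frac12+\frac56=\frac43$. This proves (\ref{goal}).
\end{proof}

\begin{rem}
The argument is tailored to the exponent $r/d$ of Conjecture \ref{con}. It does not recover the finer bounds in terms of log canonical thresholds and minimal exponents from \cite{CMN} and \cite[Proposition 5.3]{CN}.
\end{rem}

\section{The non-degenerate case}\label{nondeg}

This section is not needed for Theorem \ref{main}. Assume, as we may, that $f(0)=0$. Let $\Delta$ be the convex hull of $\Supp f+\RR_{\ge0}^n$. For a face $\gamma$ of $\Delta$, possibly $\Delta$ itself, let $f_\gamma$ be the sum of the terms of $f$ with exponent in $\gamma$. One calls $f$ \emph{non-degenerate} if no $f_\gamma$ has a critical point in $(\CC^\times)^n$. Put
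$$
\sigma_f=\min\{w_1+\dots+w_n\mid w\in\RR^n_{\ge0},\ w\cdot a\ge1\text{ for all }a\in\Supp f\},
$$
so that the diagonal enters $\Delta$ at $(1/\sigma_f,\dots,1/\sigma_f)$.

\begin{thm}[{\cite[Theorem 4.2]{CN}}]\label{nd}
If $f$ is non-degenerate, then $E_f(N,\xi)\ll_fN^{-r/d}$, and $E_f(p^m,\xi)\le p^{-mr/d}$ for large $p$ and all $m\ge1$.
\end{thm}

Like \cite{CN}, we use the theorem of Castryck and Nguyen \cite[Theorem 1.4.1]{CaN}: for non-degenerate $f$ there is $c$ such that
\begin{equation}\label{can}
E_f(p^m,\xi)\le c\,m^{n-1}p^{-\sigma_fm}\quad\text{for large $p$ and all }m\ge2.
\end{equation}
What we shorten is the comparison of $\sigma_f$ with $r/d$, which takes up most of \cite[Section 4]{CN}. Our argument is a variant of the standard Hilbert--Mumford computation showing that smooth hypersurfaces are stable.

\begin{lem}\label{weights}
If $d\ge3$ and $f$ is not a smooth cone, then $\sigma_f>r/d$.
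\end{lem}

\begin{proof}
Let $w$ attain the minimum, with the variables ordered so that $w_1\le\dots\le w_n$. Let $s<i,j\le n$ with $i+j=n+s+1$. We claim that $(d-1)w_i+w_j\ge1$. Otherwise the first $j$ partial derivatives of $f_d$ vanish on $\{x_{i+1}=\dots=x_n=0\}$. The other $n-j$ derivatives then cut out a critical set of dimension at least $i-(n-j)=s+1$, which is impossible.

Summing over $i$ gives $d(w_{s+1}+\dots+w_n)\ge r$. If $\sigma_f\le r/d$, then $w_1=\dots=w_s=0$ and $(d-1)w_i+w_j=1=(d-1)w_j+w_i$ for all such pairs. As $d\ge3$, this gives $w_i=1/d$ for $i>s$. Every monomial of $f$ then has degree $d$ in the last $r$ variables, so $f$ is a smooth cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nd}]
By Lemmas \ref{cone} and \ref{weights} we may assume that $\sigma_f>r/d$. The assertion for large $p$ follows from \ref{prime} and (\ref{can}). By the product formula of Remark \ref{crt}, it remains to prove (\ref{can}) for each fixed $p$, with $c$ depending on $p$.

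For $k\in\ZZ_{\ge0}^n$ put $\ell(k)=\min_{a\in\Supp f}k\cdot a$ and $f^{(k)}(u)=p^{-\ell(k)}f(p^{k_1}u_1,\dots,p^{k_n}u_n)$. We claim that $|\nabla f^{(k)}(u)|$ is bounded below, uniformly in $k$ and $u\in(\ZZ_p^\times)^n$. If not, take a sequence of pairs $(k,u)$ along which it tends to zero. We may assume that $u$ converges, that each $k_i$ is non-decreasing, and that each $k\cdot a-\ell(k)$ is constant or tends to infinity. Let $k'$ be the first term. For $k$ far along the sequence, the exponents $a$ of the constant kind are exactly those which minimize $(k-k')\cdot a$. They are therefore the exponents on a face $\gamma$. So $f^{(k)}$ tends to $p^{-\ell(k')}f_\gamma(p^{k_1'}u_1,\dots,p^{k_n'}u_n)$, and $f_\gamma$ has a critical point in the torus, a contradiction.

By \ref{ns}, the set where $\ord x_i=k_i$ for all $i$ now contributes only if $\ell(k)\ge m-O(1)$. Its measure is at most $p^{-\sum k_i}$, and $\sum k_i\ge\sigma_f\,\ell(k)$. Summing over these $k$ gives $O(m^{n-1}p^{-\sigma_fm})$.
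\end{proof}

\end{document}
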